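\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\field}{\Bbbk}
\newcommand{\maxideal}{\mathfrak{m}}
\DeclareMathOperator{\ass}{Ass}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A Containment for Square-Free Monomial Ideals]{A Short Proof of a Containment for Square-Free Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Cooper-Embree-H\`a-Hoefel: a square-free monomial ideal $I$ of big-height $e$ satisfies $I^{(t(m+e-1)-e+r)} \subseteq \maxideal^{(t-1)(e-1)+r-1}(I^{(m)})^t$ whenever $m,t,r \geq 1$, where $\maxideal$ is the ideal of the variables. The proof consists of one extremal choice and one application of the pigeonhole principle.
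\end{abstract}

\maketitle

\section{Introduction}

The containment problem asks how large a symbolic power of an ideal must be in order to lie in a given regular power. Let $R=\field[x_0,\ldots,x_n]$ be a polynomial ring over an arbitrary field, and put $\maxideal=(x_0,\ldots,x_n)$. The \emph{symbolic powers} of a non-zero proper homogeneous ideal $I$ are the ideals
\[
I^{(m)}=\bigcap_{P\in\ass(I)}(R\cap I^mR_P),
\]
and its \emph{big-height} $e$ is the largest height of a prime in $\ass(I)$. For radical $I$, theorems of Ein-Lazarsfeld-Smith \cite{ELS} and Hochster-Huneke \cite{HoHu} give $I^{(t(m+e-1))}\subseteq (I^{(m)})^t$. Harbourne-Huneke \cite{HaHu} and Bocci-Cooper-Harbourne \cite{BCH} proposed refinements in which the right hand side is multiplied by a power of $\maxideal$. For square-free monomial ideals, both follow from the main result of Cooper-Embree-H\`a-Hoefel, which we reprove as Theorem~\ref{thm:main}:

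\begin{thm}[{\cite[Theorem 4.2]{CEHH}}]\label{thm:intro}
If $I\subset R$ is a square-free monomial ideal of big-height $e$, and $m,t,r\geq 1$ are integers, then
\[
I^{(t(m+e-1)-e+r)} \subseteq \maxideal^{(t-1)(e-1)+r-1}(I^{(m)})^t.
\]
\end{thm}

The simplest earlier proof that we know is the original one. It writes each monomial on the left as $u^tw$, with $u\in I^{(m)}$ and $w$ of large degree, in three stages:
\begin{enumerate}
\item divide the exponents by $t$, and bound the remainders to show that the quotients satisfy the linear inequalities defining $I^{(m)}$;
\item lower the quotients, preserving all of these inequalities, until one becomes an equality;
\item use the prime at which equality holds to bound $\deg w$ from below.
\end{enumerate}
Bisui-Grifo-H\`a-Nguy\~{\^e}n \cite[Theorem 3.6]{BGHN} go through the same stages for star configurations. The recent work of Basak-Bijender-Kumar \cite[Section 4]{BBK} on certain non-square-free ideals likewise rounds down, passes to a divisor, and then estimates a degree. Frobenius-like maps give another approach to containments for square-free monomial ideals, such as the weaker $I^{(te-e+1)}\subseteq I^t$; see \cite[Section 4]{DMN}.

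We keep the form $u^tw$ from \cite{CEHH}, but we impose the degree bound on $w$ from the outset and make $u$ as large as that bound allows. Stages (2) and (3) then disappear, as does the division with remainder. What is left is a single inequality, which shows that if $u$ were not in $I^{(m)}$ it could be made larger. The pigeonhole step used for this is familiar from Frobenius power arguments; see Hochster-Huneke \cite{HoHu} and, for monomial ideals, \cite[Example 8.4.5]{Primer}. Our contribution is the extremal choice that lets this step account for the power of $\maxideal$ as well.

Section~\ref{sec:conj} recalls the two conjectures behind the theorem. Section~\ref{sec:symb} verifies the standard description of the symbolic powers of a square-free monomial ideal. A reader who knows it can go directly to the proof in Section~\ref{sec:main}.

\section{The Two Conjectures}\label{sec:conj}

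Both statements were posed for the radical ideal $I$ of finitely many points in $\mathbb P^n$. Their versions for monomial ideals have $e$ in place of $n$.

\begin{conj}[{\cite[Question 4.2.3]{HaHu}}]\label{conj:HH}
For all $m,t\geq 1$,
\[
I^{(t(m+n-1))}\subseteq \maxideal^{t(n-1)}(I^{(m)})^t.
\]
\end{conj}

\begin{conj}[{\cite[Conjecture 3.9]{BCH}}]\label{conj:BCH}
For all $m,t\geq 1$,
\[
I^{(t(m+n-1)-n+1)}\subseteq \maxideal^{(t-1)(n-1)}(I^{(m)})^t.
\]
\end{conj}

\begin{rem}
For points, Conjecture~\ref{conj:BCH} is false: Dumnicki-Szemberg-Tutaj-Gasi\'nska \cite{DST} found a configuration in the complex projective plane with $I^{(3)}\not\subseteq I^2$. Bisui-H\`a-Mahato \cite[Theorem 1.5]{BHM} recently proved Conjecture~\ref{conj:HH} for $n=2$ in characteristic zero. Neither result is used below.
\end{rem}

\section{Symbolic Powers of Square-Free Monomial Ideals}\label{sec:symb}

From now on, $I$ is a non-zero proper square-free monomial ideal. We take for granted the textbook fact that $I$ is the intersection of its minimal primes, which are its associated primes and are generated by variables \cite[Section 1.3]{HH}. The height of such a prime is the number of variables it contains.

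Let $P$ be a prime generated by variables. For $0\neq g\in R$, write $\ord_P(g)$ for the least degree, in the variables of $P$, of a term of $g$. Then $g\in P^k$ exactly when $\ord_P(g)\geq k$. Since $R$ is a domain, $\ord_P(gh)=\ord_P(g)+\ord_P(h)$.

\begin{lemma}\label{lem:symb}
For every $k\geq 1$ we have $I^{(k)}=\bigcap_{P\in\ass(I)}P^k$. In particular, $I^{(k)}$ is a monomial ideal contained in $\maxideal^k$.
\end{lemma}

\begin{proof}
Let $P\in\ass(I)$. No other associated prime lies in $P$, so $IR_P=PR_P$. A non-zero $g\in R$ therefore belongs to $I^kR_P$ if and only if $gh\in P^k$ for some $h\notin P$. Such an $h$ has $\ord_P(h)=0$, so this is equivalent to $g\in P^k$.
\end{proof}

\section{The Containment for Square-Free Monomial Ideals}\label{sec:main}

We now prove Theorem~\ref{thm:intro} and read off the two conjectured containments.

\begin{thm}\label{thm:main}
If $I\subset R$ is a square-free monomial ideal of big-height $e$, and $m,t,r\geq 1$ are integers, then
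\[
I^{(t(m+e-1)-e+r)} \subseteq \maxideal^{(t-1)(e-1)+r-1}(I^{(m)})^t.
\]
\end{thm}

\begin{proof}
With $s=(t-1)(e-1)+r-1$, the claim reads $I^{(tm+s)}\subseteq\maxideal^s(I^{(m)})^t$. Let $f\in I^{(tm+s)}$ be a monomial. Among the factorizations $f=u^tw$ into monomials with $\deg w\geq s$, such as $f=1^tf$, choose one with $\deg u$ maximal. It suffices to show that $u\in I^{(m)}$.

Otherwise $\ord_P(u)\leq m-1$ for some $P\in\ass(I)$, and then
\[
\deg w\;\geq\;\ord_P(w)\;\geq\;(tm+s)-t(m-1)\;=\;s+t\;=\;e(t-1)+r.
\]
Since $P$ contains at most $e$ variables and $r\geq 1$, one of these variables, say $x$, has exponent at least $t$ in $w$. But now $f=(ux)^t(w/x^t)$ with $\deg(w/x^t)\geq s$, contradicting the choice of $u$.
\end{proof}

\begin{cor}[Conjectures \ref{conj:HH} and \ref{conj:BCH}; {\cite[Corollaries 4.3 and 4.4]{CEHH}}]
A square-free monomial ideal $I$ of big-height $e$ satisfies, for all $m,t\geq 1$,
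\begin{align*}
I^{(t(m+e-1))}&\subseteq\maxideal^{t(e-1)}(I^{(m)})^t,\\
I^{(t(m+e-1)-e+1)}&\subseteq\maxideal^{(t-1)(e-1)}(I^{(m)})^t.
\end{align*}
\end{cor}

\begin{proof}
These are the cases $r=e$ and $r=1$ of Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:greedy}
The proof uses maximality only to rule out replacing $u$ by $ux$. A suitable factorization can therefore be found by removing $t$-th powers of variables from $f$, in any order, for as long as this leaves a monomial of degree at least $s$. Unlike stage (2) of the original argument, this procedure never refers to $I$ or $m$. If $s\geq(t-1)(e-1)$, the one monomial $u$ that it produces satisfies
\[
f\in P^{tm+s}\quad\Longrightarrow\quad u\in P^m
\]
for every $m\geq 1$ and every monomial prime $P$ of height at most $e$. Indeed, this implication is what the second paragraph of the proof establishes.
\end{rem}

\begin{ex}
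Take $I=(x,y)\cap(x,z)\cap(y,z)\subset\field[x,y,z]$, with $m=1$ and $t=r=2$. Then $e=s=2$, and the theorem says that $I^{(4)}\subseteq\maxideal^2I^2$. Consider $f=x^2y^2z^2\in I^{(4)}$. Dividing the exponents by $2$ gives $f=(xyz)^2\cdot 1$, whose cofactor is not in $\maxideal^2$. This is the defect that stages (2) and (3) have to repair. The procedure of Remark~\ref{rem:greedy} removes two squares, say $x^2$ and $y^2$, and stops at $f=(xy)^2z^2\in I^2\maxideal^2$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BBK}
N.~Basak, Bijender, and A.~Kumar, \emph{On the Waldschmidt constant of monomial ideals}, preprint (2026), arXiv:2611.19424.

\bibitem{Primer}
T.~Bauer, S.~Di~Rocco, B.~Harbourne, M.~Kapustka, A.~Knutsen, W.~Syzdek, and T.~Szemberg, \emph{A primer on Seshadri constants}, Contemp. Math. \textbf{496} (2009), 33--70.

\bibitem{BGHN}
S.~Bisui, E.~Grifo, H.~T.~H\`a, and T.~T.~Nguy\~{\^e}n, \emph{Demailly's conjecture and the containment problem}, J. Pure Appl. Algebra \textbf{226} (2022), 106863; arXiv:2009.05022.

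\bibitem{BHM}
S.~Bisui, H.~T.~H\`a, and D.~Mahato, \emph{Stable Harbourne conjecture and expected resurgence}, preprint (2026), arXiv:2612.03012.

\bibitem{BCH}
C.~Bocci, S.~M.~Cooper, and B.~Harbourne, \emph{Containment results for ideals of various configurations of points in $\mathbb P^N$}, J. Pure Appl. Algebra \textbf{218} (2014), 65--75.

\bibitem{CEHH}
S.~M.~Cooper, R.~J.~D.~Embree, H.~T.~H\`a, and A.~H.~Hoefel, \emph{Symbolic powers of monomial ideals}, Proc. Edinb. Math. Soc. (2) \textbf{60} (2017), 39--55; arXiv:1309.5082.

\bibitem{DMN}
A.~De~Stefani, J.~Monta\~no, and L.~N\'u\~nez-Betancourt, \emph{Frobenius methods in combinatorics}, arXiv:2203.09902.

\bibitem{DST}
M.~Dumnicki, T.~Szemberg, and H.~Tutaj-Gasi\'nska, \emph{Counterexamples to the $I^{(3)}\subset I^2$ containment}, J. Algebra \textbf{393} (2013), 24--29.

\bibitem{ELS}
L.~Ein, R.~Lazarsfeld, and K.~E.~Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. \textbf{144} (2001), 241--252.

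\bibitem{HaHu}
B.~Harbourne and C.~Huneke, \emph{Are symbolic powers highly evolved?}, J. Ramanujan Math. Soc. \textbf{28A} (2013), 247--266.

\bibitem{HH}
J.~Herzog and T.~Hibi, \emph{Monomial ideals}, Graduate Texts in Mathematics, vol.~260, Springer, 2011.

\bibitem{HoHu}
M.~Hochster and C.~Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

\end{thebibliography}

\end{document}
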